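\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\title{The Second Moment of Long Sums of Hecke Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mean square of \(\mathcal S(x,f)=\sum_{x\leq n\leq 2x}\lambda_f(n)\) as \(f\) runs over the Hecke cusp forms of a single large weight \(k\). Carmichael found an asymptotic formula for \(k^2/(8\pi^2)\leq x\leq k^{12/5-\epsilon}\). We show that it persists up to \(x=k^{92/19-\epsilon}\), past the limit \(k^4\) of the large sieve, and for almost all larger \(x\). We prove that the main term has exact order \(x^{1/2}\) for \(x\geq k^{2+\delta}\), and that this fails for \(x=k^{2+o(1)}\). We also evaluate the second moment across the transition at \(x\asymp k^2\).
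\end{abstract}

\maketitle

\section{Introduction}

Fix a large even integer \(k\) and write \(\kappa=k-1\). Denote by \(\mathcal B_k\) the set of Hecke eigenforms
\[f(z)=\sum_{n\geq1}\lambda_f(n)n^{\kappa/2}e(nz),\qquad \lambda_f(1)=1,\]
among the cusp forms of weight \(k\) for \(\mathrm{SL}_2(\mathbb Z)\). Our subject is the mean square of
\[\mathcal S(x,f)=\sum_{x\leq n\leq2x}\lambda_f(n)\]
with respect to the harmonic average
\[\langle g\rangle=\sum_{f\in\mathcal B_k}\omega_f\,g(f),\qquad \omega_f=\frac{\Gamma(\kappa)}{(4\pi)^{\kappa}\|f\|_{\mathrm{Pet}}^2}.\]

For a fixed form one knows that \(\mathcal S(x,f)\ll_f x^{1/3}\) \cite{HI}, and that the mean square in \(x\) is \(\mathcal O_f(x^{1/2})\) \cite{CN}. The mean square over \(\mathcal B_k\), at an individual \(x\), was taken up by Carmichael. In \cite{I} it is shown to have order \(x\) when \(x=o(k^2/\log^6k)\). Smaller moments for \(x\leq k\) have since been treated by Xu and Zheng \cite{XZ}; see also \cite{HLW}.

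To describe the result for longer sums, put
\[\tau=\frac{\kappa^2}{16\pi^2x},\qquad \omega(z)=(z^2-\kappa^2)^{1/2}-\kappa\arctan\big((z^2/\kappa^2-1)^{1/2}\big)-\frac\pi4,\]
and for \(n>\tau\) let
\begin{equation}\label{Omega}
s(n)=\Big(1-\frac\tau n\Big)^{-3/4}\sin\omega(4\pi\sqrt{nx}),\qquad \Omega(n,x)=\frac{2^{1/4}s(2n)-s(n)}{(4\pi)^{3/2}}.
\end{equation}
This is the function \(\Omega\) of \cite{II}. It is bounded for \(n\geq2\tau\). For \(x\geq k^2/(8\pi^2)\) we have \(\tau\leq1/2\), and we set
\[W(x)=\sum_{n\geq1}\frac{\Omega(n,x)^2}{n^{3/2}}\ll1.\]
Theorem 1.3 of \cite{II} states that for \(k^2/(8\pi^2)\leq x\leq k^{12/5}\),
\begin{equation}\label{old}
\langle\mathcal S(x,f)^2\rangle=32\pi x^{1/2}W(x)+\mathcal O\big(x^{3/4}k^{-3/5+\epsilon}+k^{29/30+\epsilon}\big),
\end{equation}
and that \(W(x)\gg\exp(-\log x/\log\log x)\). We know of no later improvement. For the analogous variance in progressions modulo \(q\), Lau and Zhao \cite{LZ} have an asymptotic formula up to \(x=q^{4-\epsilon}\).

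\subsection{Statement of Results}

\begin{remark}
Implied constants may depend on the small parameters \(\epsilon,\delta,\eta\) and on fixed smooth weights, and \(k\) is always large in terms of these.
\end{remark}

Our main theorem more than doubles the exponent in the range of (\ref{old}). Note that \(92/19=4.842\ldots\)

\begin{theorem}\label{main}
Let \(0<\epsilon\leq1/10\). For \(k^2/(8\pi^2)\leq x\leq k^{92/19-\epsilon}\),
\begin{equation}\label{new}
\langle\mathcal S(x,f)^2\rangle=32\pi x^{1/2}W(x)+\mathcal O(x^{1/2}k^{-\epsilon/300}).
\end{equation}
For \(x\leq k^4\) the error term may be replaced by \(\mathcal O(x^{7/12}k^{-1/3+\epsilon})\).
\end{theorem}

The second error term is smaller than the one in (\ref{old}) throughout the range of that formula. If a few \(x\) are discarded, no upper limit is needed.

\begin{theorem}\label{almost}
For every \(X\geq k^4\), the formula (\ref{new}) holds with error term \(\mathcal O(x^{1/2}k^{-1/8})\) for all \(x\in[X,2X]\) outside a set of measure \(\mathcal O(Xk^{-1/4}\log^3k)\).
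\end{theorem}

It is suggested in \cite[\S5.1]{II} that \(W(x)\asymp1\). The next theorem decides when this is true. It also shows that the main term dominates in the two formulae of size \(x^{1/2}k^{-c}\) above.

\begin{theorem}\label{size}
\begin{enumerate}[label=(\roman*)]
\item There is an absolute constant \(C\) such that, for \(x\geq k^2/(8\pi^2)\),
\[W(x)\gg\exp\Big(-C\min\Big\{(\log x)^{2/3},\Big(\frac{\log x}{\log(1/\tau)}\Big)^2\Big\}\Big).\]
In particular \(W(x)\asymp_\delta1\) for all \(x\geq k^{2+\delta}\).
\item For each \(\eta>0\) there is \(\delta>0\) such that, if \(k^2/(8\pi^2)\leq X\leq k^{2+\delta}\), then \(W(x)\leq\eta\) on a subset of \([X,2X]\) of measure \(\gg_\eta X\).
\end{enumerate}
\end{theorem}

Finally we treat the transition at \(x\asymp k^2\), which is left as a problem in \cite{I} and \cite{II}. Define
\[\mathcal A(r)=\int_{-\infty}^{2^{1/3}\kappa^{2/3}(\sqrt r-1)}\Ai(-u)\,du.\]
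As \(k\to\infty\), this tends to \(0\) for \(r<1\) and to \(1\) for \(r>1\).

\begin{theorem}\label{transition}
Uniformly for \(2k\leq x\leq k^2\), as \(k\to\infty\),
\[\langle\mathcal S(x,f)^2\rangle=x\tau\sum_{\tau/4<n<2\tau}\frac{\big(\mathcal A(2n/\tau)-\mathcal A(n/\tau)\big)^2}{n^2}+o(x).\]
\end{theorem}

Thus the second moment is \(\sim x\) whenever \(2k\leq x=o(k^2)\). For fixed \(\tau\notin\mathbb Z\) it equals \(x\tau\sum_{\tau/2<n<\tau}n^{-2}+o(x)\).

\begin{remark}
One would like (\ref{new}) for every \(x\) up to any fixed power of \(k\), and we do not prove this. Since \(\omega_f\gg k^{-1-\epsilon}\), the formula implies \(\mathcal S(x,f)\ll k^{1/2+\epsilon}x^{1/4}\) for each \(f\). Beyond \(x=k^6\) this would improve the exponent \(1/3\) by a power. We do not expect \(92/19\) to be optimal.
\end{remark}

We now explain the exponents. By Vorono\"i summation, \(\mathcal S(x,f)\) is built from the sums
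\[x^{1/4}N^{-3/4}\sum_{n\asymp N}\lambda_f(n)e(2\sqrt{nx}).\]
Short sums give the main term. The large sieve disposes of the rest as long as \(N\leq k^{2-\epsilon}\), and Deligne's bound disposes of \(N\geq x^{1/2+\epsilon}\). These ranges meet only if \(x<k^4\). For larger \(x\) we must beat the large sieve on \(k^2\leq N\leq x^{1/2}\), using the phase \(e(2\sqrt{nx})\).

To do so we embed \(\mathcal B_k\) in a family containing Maass forms as well as holomorphic forms. This leads to the bilinear forms in Kloosterman sums considered by Deshouillers and Iwaniec \cite{DI}, which we estimate by van der Corput's method. Holowinsky, Munshi and Qi \cite{HMQ} applied a two-dimensional van der Corput method to sums with almost separable phase in their work on a fixed form, and the phase we meet is of a similar kind. Moments of related twisted sums, averaged over the weight, are studied in \cite{GSY}.

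\section{Preliminaries}

We write \(\|g\|=\langle|g|^2\rangle^{1/2}\).

\subsection{Bessel Functions}

The following facts are taken from \cite[\S8.5 (9)]{Watson}, \cite[Lemma 2.1]{II} and \cite[(10.19.8)]{DLMF} respectively.

\begin{lemma}\label{bessel}
\begin{enumerate}[label=(\roman*)]
\item For \(0<z<\kappa\),
\[J_\kappa(z)\ll(\kappa^2-z^2)^{-1/4}\exp\big(-(\kappa^2-z^2)^{3/2}/(3\kappa^2)\big).\]
\item We have \(J_\kappa(z)\ll\kappa^{-1/3}\) for all \(z\geq0\). For \(z\geq\kappa+\kappa^{1/3}\) and \(Q=z^2-\kappa^2\),
\[J_\kappa(z)=\sqrt{\frac2\pi}\Big(\frac{\cos\omega(z)}{Q^{1/4}}+\Big(\frac18+\frac{5\kappa^2}{24Q}\Big)\frac{\sin\omega(z)}{Q^{3/4}}\Big)+\mathcal O\Big(\frac{z^4}{Q^{13/4}}\Big).\]
\item As \(\kappa\to\infty\), \(\kappa^{1/3}J_\kappa(\kappa+u\kappa^{1/3})\to2^{1/3}\Ai(-2^{1/3}u)\), uniformly for bounded \(u\).
\end{enumerate}
\end{lemma}

Parts (i) and (ii) imply
\begin{equation}\label{Jbound}
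J_\kappa(z)\ll\min\big(1,|z^2-\kappa^2|^{-1/4}\big).
\end{equation}
The phase satisfies \(\omega'(z)=(z^2-\kappa^2)^{1/2}/z\). Expanding \((1-u^2)^{1/2}+u\arcsin u\) at \(u=\kappa/z\) gives
\begin{equation}\label{omegaseries}
\omega(z)=-\frac{(2\kappa+1)\pi}4+z\sum_{i\geq0}b_i\Big(\frac\kappa z\Big)^{2i},\qquad b_0=1,\quad 0<b_i\leq1.
\end{equation}
We shall work with
\[B_n(x)=2\pi\int_x^{2x}J_\kappa(4\pi\sqrt{nt})\,dt=\frac1{4\pi n}\int_{4\pi\sqrt{nx}}^{4\pi\sqrt{2nx}}zJ_\kappa(z)\,dz,\qquad V(x)=\sum_{n\geq1}B_n(x)^2.\]
The first assertion of the next lemma is the unsmoothed form of \cite[Lemma 4.1]{II}.

\begin{lemma}\label{Bn}
If \(nx\geq\kappa^2/(8\pi^2)\), then
\begin{equation}\label{Basymp}
B_n(x)=4\sqrt{2\pi}\,x^{1/4}n^{-3/4}\Omega(n,x)+\mathcal O(x^{-1/4}n^{-5/4}).
\end{equation}
Moreover, with bounded constants \(\gamma_{j,\pm}\) depending only on \(k\),
\begin{equation}\label{pure}
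\Omega(n,x)=\sum_{j=1,2}\sum_\pm\gamma_{j,\pm}\,e(\pm2\sqrt{jnx})+\mathcal O\big(k^2(nx)^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Insert Lemma \ref{bessel}(ii) in the integral over \(z\). Here \(z\geq\sqrt2\kappa\), so \(Q\asymp z^2\) and \(\omega'\asymp1\). Integrating the leading term by parts gives the boundary values of \(\sqrt{2/\pi}\,z^2Q^{-3/4}\sin\omega(z)\), which produce the main term. What remains is \(\int(q(z)\sin\omega(z)+\mathcal O(z^{-3/2}))\,dz\), where \(q\ll z^{-1/2}\) and \(q'\ll z^{-3/2}\). A second integration by parts bounds this by \((nx)^{-1/4}\). Formula (\ref{pure}) follows from (\ref{Omega}) and (\ref{omegaseries}).
\end{proof}

\subsection{Trace Formulae and the Large Sieve}

Let \(S(m,n;c)\) be the Kloosterman sum. We need only the positivity of the spectral side in the formulae of Petersson and Kuznetsov \cite[Proposition 14.5 and Theorem 16.3]{IK}. Recall that \(\mathrm{SL}_2(\mathbb Z)\) has no exceptional eigenvalues.

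\begin{lemma}\label{trace}
\begin{enumerate}[label=(\roman*)]
\item For odd \(\nu\geq1\), the matrix with entries
\[\delta_{mn}+2\pi i^{\nu+1}\sum_{c\geq1}\frac{S(m,n;c)}cJ_\nu\Big(\frac{4\pi\sqrt{mn}}c\Big)\]
is positive semidefinite. For \(\nu=\kappa\) its entries are \(\langle\lambda_f(m)\lambda_f(n)\rangle\).
\item Let \(h(t)\) be even, holomorphic and \(\mathcal O((1+|t|)^{-3})\) in \(|\Im t|\leq1\), and non-negative on \(\mathbb R\). Then the matrix with entries
\[\frac{\delta_{mn}}{\pi^2}\int_{\mathbb R}t\,h(t)\tanh(\pi t)\,dt+\sum_{c\geq1}\frac{S(m,n;c)}c\cdot\frac{2i}\pi\int_{\mathbb R}J_{2it}\Big(\frac{4\pi\sqrt{mn}}c\Big)\frac{t\,h(t)}{\cosh\pi t}\,dt\]
is positive semidefinite.
\item \cite[Lemma 2.1]{RS} If \(mn\leq k^2/10^4\), then \(\langle\lambda_f(m)\lambda_f(n)\rangle=\delta_{mn}+\mathcal O(e^{-k})\).
\end{enumerate}
\end{lemma}

The large sieve for a single weight is well known, and we include its short proof.

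\begin{lemma}\label{LS}
For any complex \(a_n\), we have \(\|\sum_{n\leq N}a_n\lambda_f(n)\|^2\ll(1+N/k)\sum_{n\leq N}|a_n|^2\).
\end{lemma}

\begin{proof}
Let \(g(z)=\sum b(n)n^{\kappa/2}e(nz)\) be any cusp form of weight \(k\), and let \(Y=(k-2)/(4\pi N)\). An orbit of \(\mathrm{SL}_2(\mathbb Z)\) has \(\mathcal O(1+1/Y)\) points in \(\{0<\Re z\leq1,\ \Im z>Y\}\), by \cite[Lemma 2.10]{Iw}. Hence Parseval's identity gives
\[\sum_{n\leq N}\frac{|b(n)|^2}{(4\pi)^\kappa}\int_{4\pi nY}^\infty t^{k-2}e^{-t}\,dt\ll\Big(1+\frac Nk\Big)\|g\|_{\mathrm{Pet}}^2.\]
Each integral is \(\gg\Gamma(\kappa)\), because \(4\pi nY\leq k-2\). Taking \(g=\sum_f\beta_ff/\|f\|_{\mathrm{Pet}}\) with arbitrary \(\beta_f\), we obtain the dual of the stated inequality.
\end{proof}

\subsection{Oscillatory Sums}

\begin{lemma}\label{vdc}
Let \(A\geq1\) and \(\Phi>0\), and let \(F\) be real with \(|F''|\asymp\Phi/A^2\) on an interval of length \(\mathcal O(A)\). Let \(g\) be supported on this interval, with total variation \(\mathcal O(1)\). If \(\rho:\mathbb Z\to\mathbb C\) has period \(c\) and \(|\rho|\leq1\), then
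\[\sum_a\rho(a)g(a)e(F(a))\ll c^{1/2}\big(\Phi^{1/2}+A\Phi^{-1/2}\big).\]
\end{lemma}

\begin{proof}
Write \(\rho(a)=\sum_{n\Mod c}\hat\rho(n)e(na/c)\). By Parseval and Cauchy--Schwarz, \(\sum|\hat\rho(n)|\leq c^{1/2}\). Now apply partial summation and the second derivative test \cite[Theorem 2.2]{GK} to each phase \(F(a)+na/c\).
\end{proof}

\section{The Second Moment: Proofs of Theorems \ref{main} and \ref{almost}}

We compare the second moment with \(V(x)\) by bounding
\[E(x)=\big|\,\|\mathcal S(x,f)\|-V(x)^{1/2}\big|.\]
For \(x\geq k^2/(8\pi^2)\), (\ref{Basymp}) gives \(V(x)=32\pi x^{1/2}W(x)+\mathcal O(1)\ll x^{1/2}\), so that
\begin{equation}\label{fromE}
\langle\mathcal S(x,f)^2\rangle=32\pi x^{1/2}W(x)+\mathcal O\big(1+x^{1/4}E(x)+E(x)^2\big).
\end{equation}

Fix a smooth \(U_0\geq0\), supported in \([1,4]\), with \(\sum_NU_0(t/N)=1\) for \(t>0\), where \(N\) runs over the integral powers of \(2\). Put
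\[R_N(y)=y^{1/4}\sum_{n>k/100}\frac{\lambda_f(n)}{n^{3/4}}U_0\Big(\frac nN\Big)\Omega(n,y).\]
Fix also a smooth \(\psi\geq0\), supported in \([-1,1]\), with integral \(1\).

\begin{lemma}\label{split}
Let \(0<\eta<1\), \(x\geq2k\) and \(x^{1/2}\leq\Delta\leq x\). With \(x_v=x(1+v/\Delta)^2\),
\[E(x)\ll\Big(\frac xk\Big)^{1/4}+\frac{x^{1+\eta}}\Delta+\sum_{k/400\leq N\leq x^{\eta-1}\Delta^2}\int\psi(v)\|R_N(x_v)\|\,dv.\]
\end{lemma}

\begin{proof}
The function \(\int\psi(v)\mathbf 1_{[x_v,2x_v]}(t)\,dv\) is smooth in \(t\). It differs from \(\mathbf 1_{[x,2x]}(t)\) only within \(\mathcal O(x/\Delta)\) of \(x\) and \(2x\). Deligne's bound \(|\lambda_f(n)|\leq d(n)\) and the Vorono\"i formula \cite[p.~83, Exercise 9]{IK} therefore give
\begin{equation}\label{voronoi}
\mathcal S(x,f)=i^k\sum_{n\geq1}\lambda_f(n)\int\psi(v)B_n(x_v)\,dv+\mathcal O\Big(\frac{x^{1+\eta}}\Delta\Big).
\end{equation}

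First take \(n\leq k/100\). For \(t\asymp x\), (\ref{Jbound}) shows that \(\sum_{n\leq k}J_\kappa(4\pi\sqrt{nt})^2\ll1+(k/x)^{1/2}\ll1\). By Minkowski's inequality, \(\sum_{n\leq k}(B_n(x_v)-B_n(x))^2\ll(x/\Delta)^2\). So by Lemma \ref{LS} we may replace \(B_n(x_v)\) by \(B_n(x)\) in these terms, at a cost of \(\mathcal O(x/\Delta)\) in norm. Lemma \ref{trace}(iii) then gives
\[\Big\|\sum_{n\leq k/100}\lambda_f(n)B_n(x)\Big\|=\big(1+\mathcal O(ke^{-k})\big)\Big(\sum_{n\leq k/100}B_n(x)^2\Big)^{1/2}=V(x)^{1/2}+\mathcal O\big((x/k)^{1/4}\big).\]
In the last step we used (\ref{Basymp}) for the tail of \(V(x)\). We also used \(V(x)\ll k^5x^{1/2}\), which follows from (\ref{Basymp}) and \(|J_\kappa|\leq1\).

For \(n>k/100\) we have \(nx_v\geq\kappa^2/(8\pi^2)\), so we may insert (\ref{Basymp}). Its error term contributes \(\mathcal O(1)\) to (\ref{voronoi}). As functions of \(v\), the two phases in \(\Omega(n,x_v)\) have first derivative \(\asymp\sqrt{nx}/\Delta\) and \(j\)th derivative \(\ll_j\sqrt{nx}/\Delta^j\). Repeated integration by parts gives
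\[\int\psi(v)x_v^{1/4}\Omega(n,x_v)\,dv\ll_jx^{1/4}(\Delta^2/nx)^j\]
for every \(j\). Hence the terms \(n>x^{\eta-1}\Delta^2\) contribute \(\mathcal O(1)\), even in absolute value. Inserting the partition of unity and applying Minkowski's inequality completes the proof.
\end{proof}

For \(N\geq k/400\) and \(y=x_v\), Lemma \ref{LS} gives
\begin{equation}\label{RLS}
\|R_N(y)\|^2\ll y^{1/2}N^{1/2}/k.
\end{equation}
With \(\Delta=x^{2/3}k^{1/3}\), Lemma \ref{split} now yields
\begin{equation}\label{ELS}
E(x)\ll x^\eta(x/k)^{1/3}\qquad(x\geq2k).
\end{equation}
To pass \(x=k^4\) we need the following estimate, which is the heart of the paper. Put \(U(t)=t^{-3/4}U_0(t)\) and
\[T(N,y)=\sum_n\lambda_f(n)U(n/N)e(2\sqrt{ny}).\]

\begin{lemma}\label{key}
Let \(0<\delta\leq1/1000\), \(y\leq k^{92/19}\) and \(k^{2-2\delta}\leq N\leq y^{1/2}k^{4\delta}\). Then
\[\|T(N,y)\|^2\ll N^{3/2}\Big(k^{-\delta}+k^{20\delta}\big(y/k^{92/19}\big)^{19/72}\Big).\]
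\end{lemma}

For \(N\geq k\), (\ref{pure}) and Deligne's bound relate the two sums:
\begin{equation}\label{RT}
|R_N(y)|\ll y^{1/4}N^{-3/4}\big(|T(N,y)|+|T(N,2y)|\big)+k^2y^{-1/4}N^{-1/4}\log N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, assuming Lemma \ref{key}]
The assertion for \(x\leq k^4\) follows from (\ref{fromE}) and (\ref{ELS}). For (\ref{new}), apply Lemma \ref{split} with
\[\delta=\epsilon/100,\qquad\eta=\delta/10,\qquad\Delta=x^{3/4}k^\delta.\]
The first two terms there are \(\mathcal O(x^{1/4}k^{-\delta/2})\), and the sum is over \(N\leq x^{1/2}k^{3\delta}\).

If \(N\leq k^{2-2\delta}\), then \(\|R_N(x_v)\|\ll x^{1/4}k^{-\delta/2}\) by (\ref{RLS}). Larger \(N\) occur only if \(x\geq k^{4-10\delta}\), and then the last term of (\ref{RT}) is \(\mathcal O(x^{1/4}k^{-1/4})\). Since \(21\delta<19\epsilon/72\), Lemma \ref{key} gives \(\|T(N,y)\|^2\ll N^{3/2}k^{-\delta}\) for \(y=x_v\) and \(y=2x_v\). So again \(\|R_N(x_v)\|\ll x^{1/4}k^{-\delta/2}\).

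There are \(\mathcal O(\log k)\) values of \(N\). Thus \(E(x)\ll x^{1/4}k^{-\delta/3}\), and (\ref{fromE}) gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
This is the classical mean square argument, made uniform in \(k\). Apply Lemma \ref{split} with \(\Delta=X\) and \(\eta=1/8\). The numbers \(\sqrt n\) with \(n\asymp N\) are \(\gg N^{-1/2}\) apart. Combine (\ref{RT}), which also holds for \(N<k\) if the condition \(n>k/100\) is kept in \(T\), with the mean value theorem of Montgomery and Vaughan \cite{MV} in the variable \(\sqrt y\). For \(X\geq k^4\) and each \(f\) this gives
\[\frac1X\int_{X/2}^{3X}|R_N(y)|^2\,dy\ll X^{1/2}\big(N^{-1/2}+X^{-1/2}\big)\log^3N.\]
Summing over \(k/400\leq N\leq X^{9/8}\) by Minkowski's inequality, we obtain
\[\int_X^{2X}E(x)^2\,dx\ll X^{3/2}k^{-1/2}\log^3k.\]
Hence \(E(x)\leq X^{1/4}k^{-1/8}\) outside a set of the stated measure, and we conclude by (\ref{fromE}).
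\end{proof}

\subsection{Sketch of Argument}

We bound \(\|T(N,y)\|^2\) by a sum over all holomorphic and Maass forms whose Laplace eigenvalue is within about \(Z\) of that of \(\mathcal B_k\). This costs a diagonal term \(ZN/k\), which is acceptable for \(Z\) just below \(kN^{1/2}\). In return, the long tails of the holomorphic and Maass Bessel kernels cancel, and only moduli \(c\) up to about \(N/Z\) survive.

Write \(y=NH^2\). Poisson summation in both variables turns the term of modulus \(c\) into a sum over pairs \(a,d\asymp cH\) with \(ad\equiv-1\Mod c\). Its phase is roughly
\[cy\Big(\frac1a-\frac1d+\frac2{ad}\Big).\]
Using only the cross term, through a bilinear estimate of second derivative type, would recover the large sieve. Instead we difference in \(a\) and apply Poisson summation in \(d\). We then difference in \(a\) once more, keeping the dual variable inside the square. This last step extracts cancellation from the term \(cy/a\).

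\subsection{A Spectral Majorant}

The test function below is a difference of two resolvents. Such test functions go back to Kuznetsov; compare \cite[Chapter 9]{Iw}.

\begin{lemma}\label{majorant}
Let \(0<\eta<1/4\) and \(k^{3/2}\leq Z\leq N\leq k^3\). Let \(a_n\ll1\) be supported on \([N,4N]\), and put
\[\mathcal K(c,\sigma)=\sum_{m,n}a_m\overline{a_n}\,S(m,n;c)\,e\Big(\frac{2\sigma\sqrt{mn}}c\Big).\]
Then
\[k\Big\|\sum_na_n\lambda_f(n)\Big\|^2\ll ZN+(Z^{1/2}+k)\sum_{c\leq32\pi k^\eta N/Z}\frac1c\sup_{1/2\leq\sigma\leq2}|\mathcal K(c,\sigma)|.\]
\end{lemma}

\begin{proof}
Let
\[G(\nu)=\frac{Z^2}{(\nu^2-\kappa^2)^2+Z^2}=\frac Z{2i}\Big(\frac1{\nu^2-\mu^2}-\frac1{\nu^2-\bar\mu^2}\Big),\qquad\mu=\mu_1+i\mu_2=(\kappa^2+iZ)^{1/2},\]
with \(\mu\) in the first quadrant. Then \(G\) is positive on both axes and \(G(\kappa)=1\). Also
\[\mu_1\mu_2=Z/2,\qquad\kappa\leq\mu_1\leq k+Z^{1/2},\qquad k^{1/2}\ll\mu_2\leq\mu_1.\]

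Take the matrix of Lemma \ref{trace}(ii) with \(h(t)=G(2it)\). Add to it the matrices of Lemma \ref{trace}(i), for all odd \(\nu\geq1\), with weights \(\pi^{-2}\nu G(\nu)\). Weil's bound ensures absolute convergence. Both \(\int_{\mathbb R}|t|G(2it)\,dt\) and \(\sum_\nu\nu G(\nu)\) are \(\mathcal O(Z)\). So positivity gives
\begin{equation}\label{positive}
k\Big\|\sum_na_n\lambda_f(n)\Big\|^2\ll ZN+\Big|\sum_{c\geq1}\frac1c\sum_{m,n}a_m\overline{a_n}\,S(m,n;c)\,\phi\Big(\frac{4\pi\sqrt{mn}}c\Big)\Big|,
\end{equation}
where, after the substitution \(\nu=2it\),
\[\phi(z)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\nu G(\nu)J_\nu(z)}{\cos(\pi\nu/2)}\,d\nu+\frac2\pi\sum_{\nu\geq1\text{ odd}}i^{\nu+1}\nu G(\nu)J_\nu(z).\]

For \(\Re\nu\geq0\), the power series of \(J_\nu\) and the inequality \(|\Gamma(u+it)|\geq\Gamma(u)(\cosh\pi t)^{-1/2}\), valid for \(u\geq1/2\) \cite[(5.6.7)]{DLMF}, show that
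\begin{equation}\label{series}
J_\nu(z)\ll\frac{(z/2)^{\Re\nu}e^{z^2/4}e^{\pi|\Im\nu|/2}}{\Gamma(1+\Re\nu)}.
\end{equation}
We may therefore move the contour to the right through lines \(\Re\nu\in2\mathbb Z\) tending to infinity. At an odd integer \(\nu\) the residue of \(1/\cos(\pi\nu/2)\) is \(2i^{\nu+1}/\pi\), so these poles cancel the series exactly. The poles at \(\mu\) and \(\bar\mu\) leave
\[\phi(z)=-\frac Z2\Im\Lambda(z),\qquad\Lambda(z)=\frac{J_\mu(z)}{\cos(\pi\mu/2)}.\]

In Schl\"afli's integral \cite[\S6.2]{Watson},
\[J_\mu(z)=\frac1{2\pi i}\int_{\infty-\pi i}^{\infty+\pi i}e^{z\sinh w-\mu w}\,dw,\]
take the path \(\infty-\pi i/2\to-\pi i/2\to\pi i/2\to\infty+\pi i/2\), and replace \(w\) by \(w+\pi i/2\). Use \(1/\cos(\pi\mu/2)=2e^{\pi i\mu/2}(1+\mathcal O(e^{-\pi\mu_2}))\). Away from \(w=0\) the resulting integrand is exponentially small, and we find, uniformly in \(z>0\),
\begin{equation}\label{Lambda}
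\Lambda(z)=\frac1{\pi i}\int_{\mathcal C}e^{iz\cosh w-\mu w}\,dw+\mathcal O(e^{-\mu_2}).
\end{equation}
Here \(\mathcal C\) runs along the axes from \(-i\) to \(0\) to \(1\). On \(\mathcal C\) the number \(\sigma=\cosh w\) lies in \([1/2,2]\), and
\[Z\int_{\mathcal C}|e^{-\mu w}|\,|dw|\leq\frac{2Z}{\mu_2}\ll Z^{1/2}+k.\]
Since \(S(m,n;c)\) is real and symmetric, the operation \(\Im\) may be taken outside the sum over \(m,n\) in (\ref{positive}). So the terms \(c\leq32\pi k^\eta N/Z\) satisfy the asserted bound.

For larger \(c\) we have \(z\leq Z/(2k^\eta)\). Replace the corner of \(\mathcal C\) by the segment from \(-ik^\eta/\mu_2\) to \(k^\eta/\mu_1\). At a point \(w=\alpha-i\beta\) of this segment,
\[\Re(\mu w)=\mu_1\alpha+\mu_2\beta=k^\eta,\qquad|\Im\cosh w|\leq2\alpha\beta\leq k^{2\eta}/Z.\]
The integrand in (\ref{Lambda}) is then at most \(\exp(-k^\eta/2)\) on the whole path. For \(z\leq1\), (\ref{series}) gives \(\Lambda(z)\ll z^2e^{-k}\). With the trivial bound \(|S(m,n;c)|\leq c\), these moduli contribute \(\mathcal O(1)\).
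\end{proof}

\subsection{The Sums of Kloosterman Sums}

From now on \(a_n=U(n/N)e(2\sqrt{ny})\) and \(y=NH^2\).

\begin{lemma}\label{kloos}
Let \(H\) be large, \(H^{5/4}\leq N\leq H^3\), \(c\leq H^{1/5}\) and \(1/2\leq\sigma\leq2\). Then
\[\mathcal K(c,\sigma)\ll(1+N/H^2)^2\,c^{7/9}H^{4/9}N^{7/6}.\]
\end{lemma}

\begin{proof}
Put \(A=cH\), so that \(c^2y=NA^2\).

\emph{Step 1: Poisson summation.} Open the Kloosterman sum, apply Poisson summation in \(m\) and \(n\), and write the variables of integration as \(Ns^2\) and \(Nt^2\). With \(U_1(s)=2sU(s^2)\), which is supported in \([1,2]\), we get
\[\mathcal K(c,\sigma)=N^2\sum_{ad\equiv-1\Mod c}\iint U_1(s)U_1(t)\,e\big(NH\,P(s,t)\big)\,ds\,dt,\]
\[P(s,t)=2(s-t)+\frac{2\sigma st-as^2+dt^2}A.\]
Unless both \(a\) and \(d\) lie in \([A/4,2A]\), one partial derivative of \(P\) is \(\gg1+(|a|+|d|)/A\) on the support. Such terms are negligible by integration by parts.

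For the other \(\mathcal O(AH)\) pairs, the quadratic polynomial \(P\) has a Hessian of signature \(0\) and determinant \(-4(ad+\sigma^2)/A^2\asymp-1\). Its critical point is
\[s_0=\frac{A(d+\sigma)}{ad+\sigma^2}=\frac Aa+\mathcal O\Big(\frac1A\Big),\qquad t_0=\frac{A(a-\sigma)}{ad+\sigma^2}=\frac Ad+\mathcal O\Big(\frac1A\Big),\]
and its critical value is \(s_0-t_0\). Put \(U_2(\xi)=U_1(1/\xi)/\sqrt{2\xi}\), which is supported in \([1/2,1]\). Stationary phase \cite[Lemma 7.7.3]{Hor} gives
\begin{equation}\label{afterpoisson}
\mathcal K(c,\sigma)=\frac NH\sum_{ad\equiv-1\Mod c}U_2\Big(\frac aA\Big)U_2\Big(\frac dA\Big)e\Big(cy\,\frac{d-a+2\sigma}{ad+\sigma^2}\Big)+\mathcal O(cN).
\end{equation}
The error term is admissible.

Define \(\varrho\) by
\[\frac{d-a+2\sigma}{ad+\sigma^2}=\frac1a-\frac1d+\frac{2\sigma}{(a+\sigma/2)(d-\sigma/2)}+\varrho(a,d).\]
As a function of \((1/a,1/d)\), \(\varrho\) is analytic at the origin, and direct expansion shows that it vanishes there to order four. So on \([1/2,1]^2\), the function \(cy\varrho(A\xi,A\xi')\) and its derivatives are \(\ll cy/A^4\leq N/H^2\). The Fourier transform of \(U_2(\xi)U_2(\xi')e(cy\varrho(A\xi,A\xi'))\) therefore has \(L^1\) norm \(\mathcal O((1+N/H^2)^2)\).

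Fix a smooth \(w\geq0\), supported in \([1/4,2]\) and equal to \(1\) on \([1/3,3/2]\). By Fourier inversion in (\ref{afterpoisson}), it suffices to prove
\begin{equation}\label{goal}
\mathcal U:=\sum_{\substack{A/2\leq d\leq A\\ad\equiv-1\Mod c}}\beta_d\,w\Big(\frac aA\Big)e\Big(\theta a+\frac{cy}a+\frac{2\sigma cy}{(a+\sigma/2)(d-\sigma/2)}\Big)\ll A^{7/9}H^{2/3}N^{1/6},
\end{equation}
uniformly for real \(\theta\) and \(|\beta_d|\leq1\).

\emph{Step 2: the first differencing.} Let \(D=\lceil A^{4/9}H^{2/3}N^{-1/3}\rceil\). Our hypotheses give \(H^{1/9}\leq D\leq H^{4/5}\). Apply Cauchy--Schwarz in \(d\), and insert the majorant \(w(v_d)\), where \(v_d=(d-\sigma/2)/A\). Then apply the Weyl--van der Corput inequality \cite[Lemma 2.5]{GK} to the sum over \(a\), with shifts \(ch\). This gives
\begin{equation}\label{Aprocess}
|\mathcal U|^2\ll\frac{AH}D\Big(AH+\sum_{1\leq h<D}|\mathcal U_h|\Big),
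\end{equation}
where
\[\mathcal U_h=\sum_{(a,c)=1}w\Big(\frac aA\Big)w\Big(\frac{a+ch}A\Big)e(\Psi(a))\sum_{d\equiv-\bar a\Mod c}w(v_d)\,e\Big(\frac{t(a)}{v_d}\Big),\]
\[\Psi(a)=\frac{cy}a-\frac{cy}{a+ch},\qquad t(a)=\frac{2\sigma NAh}{(a+\sigma/2)(a+ch+\sigma/2)}.\]

Fix \(h\) and put \(L=Nh/(AH)\). Then \(t=t(a)\asymp HL\geq H^{1/20}\). By Poisson summation, the sum over \(d\) equals
\[H\sum_{m\in\mathbb Z}e\Big(\frac{m(\bar a+\sigma/2)}c\Big)\int w(v)\,e\Big(\frac tv+mHv\Big)\,dv.\]
The terms are negligible unless \(m>0\) and \(v_0=(t/mH)^{1/2}\in[1/5,3]\). This forces \(m\asymp L\), so we may assume \(L\gg1\). For such \(m\), stationary phase \cite[Theorem 7.7.5]{Hor} evaluates the integral as
\[(2t)^{-1/2}v_0^{3/2}w(v_0)\,e\big(2\sqrt{mHt}+1/8\big)+\mathcal O(t^{-3/2}).\]
The errors total \(\mathcal O(1)\) for each \(a\). With \(\Theta(a)=2\sqrt{Ht(a)}\), we obtain
\begin{equation}\label{Bprocess}
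\mathcal U_h=\Big(\frac HL\Big)^{1/2}\sum_{m\asymp L}\sum_a\rho_m(a)g_m(a)e(F_m(a))+\mathcal O(A),\qquad F_m=\Psi+\sqrt m\,\Theta.
\end{equation}
Here \(\rho_m\) has period \(c\) and \(|\rho_m|\leq1\). The function \(g_m\) is supported in \([A/4,2A]\) and has total variation \(\mathcal O(1)\). On this interval, differentiation shows that
\begin{equation}\label{derivs}
-\Psi'''(a)\asymp\frac{Nh}{A^3}=\frac{HL}{A^2},\qquad\Theta''(a)\asymp\frac{HL^{1/2}}{A^2}.
\end{equation}

\emph{Step 3: the second differencing.} Put \(M=\min(L,A^{1/3})\) and \(R=\lceil A^{1/3}/M\rceil\), so that \(MR\asymp A^{1/3}\). Divide the range of \(m\) into \(\mathcal O(L/M)\) blocks of \(\mathcal O(M)\) consecutive integers. Let \(\mathcal V\) be the contribution of one block to the double sum in (\ref{Bprocess}).

Let \(C_0\) be a large fixed integer. Replace \(a\) by \(a+r\), and average over \(r\in\{C_0,2C_0,\ldots,RC_0\}\). Cauchy--Schwarz in \(a\), with both \(r\) and \(m\) inside the square, gives
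\[|\mathcal V|^2\ll\frac A{R^2}\sum_{r,r'}\sum_{m,m'}\Big|\sum_a\rho(a)g(a)\,e\big(F_m(a+r)-F_{m'}(a+r')\big)\Big|.\]
The functions \(\rho\) and \(g\) depend on \(r,r',m,m'\) and satisfy the hypotheses of Lemma \ref{vdc}. There are three kinds of terms.
\begin{itemize}
\item If \(r=r'\) and \(m=m'\), the inner sum is \(\mathcal O(A)\).
\item If \(r=r'\) and \(m\neq m'\), the phase is \((\sqrt m-\sqrt{m'})\Theta(a+r)\). By (\ref{derivs}), Lemma \ref{vdc} applies with \(\Phi=H|m-m'|\).
\item If \(r\neq r'\), then \(R>1\), so \(M=L\). The second derivative of the phase is \(\Psi''(a+r)-\Psi''(a+r')+\mathcal O(HL/A^2)\). Since \(|r-r'|\geq C_0\), the first part dominates by (\ref{derivs}). Lemma \ref{vdc} applies with \(\Phi=HM|r-r'|\).
\end{itemize}
Summing these bounds, we find
\begin{align*}
|\mathcal V|^2&\ll\frac A{R^2}\Big(RMA+R^2M^2c^{1/2}\big((HMR)^{1/2}+A(HMR)^{-1/2}\big)\Big)\\
&\ll A^2M^2\big(A^{-1/3}+cA^{-2/3}\big)\ll A^{5/3}M^2,
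\end{align*}
because \(c^3\leq A\).

Adding the blocks, (\ref{Bprocess}) gives
\[\mathcal U_h\ll(HL)^{1/2}A^{5/6}+A=(Nh)^{1/2}A^{1/3}+A.\]
Finally, by (\ref{Aprocess}) and the choice of \(D\),
\[|\mathcal U|^2\ll\frac{A^2H^2}D+A^{4/3}H(ND)^{1/2}\ll A^{14/9}H^{4/3}N^{1/3}.\]
This is (\ref{goal}).
\end{proof}

\subsection{The Long Sums: Proof of Lemma \ref{key}}

Apply Lemma \ref{majorant} with \(\eta=\delta\) and \(Z=N^{1/2}k^{1-\delta}\). Then \(k^{2-2\delta}\leq Z\leq N\leq k^3\).

We check the hypotheses of Lemma \ref{kloos} for \(H=(y/N)^{1/2}\). We have \(N/H^2=N^2/y\leq k^{8\delta}\) and \(k^{1/2}\leq H\leq k^{3/2}\), whence \(H^{5/4}\leq N\leq H^3\). The moduli satisfy \(c\ll N^{1/2}k^{2\delta-1}\), so
\[cH^{-1/5}\ll k^{2\delta-1}N^{3/5}y^{-1/10}\leq k^{5\delta-1}y^{1/5}\leq k^{5\delta-3/95}=o(1).\]

Since \(Z^{1/2}+k\ll k^\delta Z^{1/2}\), the two lemmas give
\begin{align*}
k\|T(N,y)\|^2&\ll ZN+k^{18\delta}Z^{1/2}H^{4/9}N^{7/6}(N/Z)^{7/9}\\
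&\ll kN^{3/2}\big(k^{-\delta}+k^{19\delta-23/18}N^{1/12}y^{2/9}\big).
\end{align*}
The lemma follows from \(N^{1/12}\leq y^{1/24}k^\delta\), since \(1/24+2/9=19/72\) and \((19/72)(92/19)=23/18\). \qed

\section{The Main Term: Proof of Theorem \ref{size}}

\subsection{The Lower Bound}

If \(W=W(x)\) is small, many of the phases must lie near multiples of \(\pi\). We show that an integer relation between the phases forbids this.

Put \(\omega_j=\omega(4\pi2^j\sqrt x)\). By (\ref{Omega}),
\[(2n)^{1/4}s(2n)-n^{1/4}s(n)\ll n^{1/4}|\Omega(n,x)|\leq nW^{1/2}.\]
Sum this over \(n=1,2,4,\ldots,2^{2j-1}\). As \(s(1)\ll1\) and \(|\sin\omega_j|\leq|s(4^j)|\), we obtain
\begin{equation}\label{near}
\operatorname{dist}(\omega_j,\pi\mathbb Z)\ll2^{-j/2}+2^{3j/2}W^{1/2}.
\end{equation}

Let \(J=\lceil\min\{(\log x)^{1/3},\log x/\log(1/\tau)\}\rceil\). Then \(\sqrt x\leq\tau^{-J}2^{J^3}\). Consider the polynomial
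\[p(Y)=(Y-2)\prod_{i=1}^{J-1}(2^{2i-1}Y-1)=\sum_{l=0}^Jp_lY^l.\]
It vanishes at \(2^{1-2i}\) for \(0\leq i<J\), its value \(p(1)\) is odd, and \(\sum|p_l|\ll2^{J^2}\). By (\ref{omegaseries}),
\[\sum_{l=0}^Jp_l\,\omega_{j+l}=-\frac{(2\kappa+1)p(1)\pi}4+4\pi\sqrt x\sum_{i\geq J}b_i\tau^i2^{j(1-2i)}p(2^{1-2i}).\]
The first term on the right is at distance \(\pi/4\) from \(\pi\mathbb Z\). Take \(j=2J^2+j_0\). The second term is then
\[\ll\sqrt x\,\tau^J2^{J^2-j(2J-1)}\leq2^{-j_0}.\]
Comparing with (\ref{near}), we get
\[1\ll2^{-j_0/2}+2^{J^2+3(j+J)/2}W^{1/2}.\]
Choosing \(j_0\) to be a large absolute constant gives \(W\gg2^{-\mathcal O(J^2)}\). This proves the bound in part (i). If \(x\geq k^{2+\delta}\), then \(\log(1/\tau)\gg_\delta\log x\), so \(J\ll_\delta1\). \qed

\subsection{Small Values}

Fix \(M\geq2\) and suppose \(k^2/(8\pi^2)\leq X\leq k^{2+1/M}\). We claim that, as \(k\to\infty\), the vector \((\omega(4\pi\sqrt{nx}))_{n\leq M}\) equidistributes modulo \(2\pi\) for \(x\in[X,2X]\), uniformly in \(X\).

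Granting this, a proportion \(\gg_M1\) of these \(x\) satisfy \(|\sin\omega(4\pi\sqrt{nx})|\leq1/M\) for all \(n\leq M\). For such \(x\) we have \(W(x)\ll M^{-1/2}\). Part (ii) follows on taking \(M\) large and \(\delta=1/M\).

To prove the claim, fix a non-zero \((h_n)\in\mathbb Z^M\) and let \(F(x)=\sum_nh_n\omega(4\pi\sqrt{nx})\). Then
\[F'(x)=2\pi x^{-1/2}q(\tau),\qquad q(\tau)=\sum_{n\leq M}h_n\sqrt{n-\tau}.\]
The function \(q\) is analytic for \(|\tau|<1\). It vanishes at \(0\) to order at most \(M-1\), because the matrix \((n^{1/2-i})\), with \(1\leq n\leq M\) and \(0\leq i<M\), is invertible. In particular it has finitely many zeros in \((0,1/2]\).

Remove the \(x\) for which \(\tau\) is within \(\epsilon\) of one of these zeros. They form a proportion \(\mathcal O(\epsilon)\) of \([X,2X]\), with a constant depending only on \((h_n)\). For the remaining \(x\),
\[X|F'(x)|\gg X^{1/2}\tau^{M-1}\gg k^{1/M},\]
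with constants depending on \(\epsilon\) and \((h_n)\). Moreover \(F'\) is a constant multiple of \(\tau^{1/2}q(\tau)\), so it is monotonic on each of a bounded number of pieces. The first derivative test gives \(\int_X^{2X}e^{iF(x)}\,dx=\mathcal O(\epsilon X)+o(X)\). Letting \(\epsilon\to0\), the claim follows from Weyl's criterion. \qed

\section{The Transition: Proof of Theorem \ref{transition}}

We first show that, uniformly for \(0\leq r\leq4\),
\begin{equation}\label{airy}
\frac1\kappa\int_0^{\kappa\sqrt r}zJ_\kappa(z)\,dz=\mathcal A(r)+o(1).
\end{equation}
The value of this integral across the whole turning point is computed in a similar way in \cite[\S3]{I}.

Fix a large \(u\), and split the range of integration at \(\kappa\pm u\kappa^{1/3}\). By Lemma \ref{bessel}(i), the part to the left contributes \(\mathcal O(\int_u^\infty e^{-t^{3/2}/3}\,dt)\).

On the part to the right, Lemma \ref{bessel}(ii) gives
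\[J_\kappa(z)=\sqrt{2/\pi}\,Q^{-1/4}\cos\omega(z)+\mathcal O(z^2Q^{-7/4}).\]
The function \(zQ^{-1/4}/\omega'(z)=z^2Q^{-3/4}\) decreases on \((\kappa,2\kappa]\). So the first derivative test for the main term, and direct integration of the error term, bound this contribution by \(\mathcal O(u^{-3/4})\).

On the middle part we apply Lemma \ref{bessel}(iii). The improper integral of \(\Ai\) over \(\mathbb R\) converges, so letting \(k\to\infty\) and then \(u\to\infty\) proves (\ref{airy}).

Now \(4\pi\sqrt{nx}=\kappa\sqrt{n/\tau}\). For \(\tau/4<n<2\tau\), (\ref{airy}) therefore gives
\[B_n(x)=\frac{(x\tau)^{1/2}}n\big(\mathcal A(2n/\tau)-\mathcal A(n/\tau)+o(1)\big).\]
The terms \(n\leq\tau/4\) of \(V(x)\) are exponentially small by Lemma \ref{bessel}(i). The terms \(n\geq2\tau\) contribute \(\mathcal O(x^{1/2})\) by (\ref{Basymp}). Since \(\mathcal A\) is bounded and \(\tau\sum_{\tau/4<n<2\tau}n^{-2}\ll1\), it follows that \(V(x)\ll x\), and that \(V(x)\) equals the main term of the theorem up to \(o(x)\). Finally \(E(x)=o(x^{1/2})\) by (\ref{ELS}), so \(\langle\mathcal S(x,f)^2\rangle=V(x)+o(x)\). \qed

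\end{document}
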